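\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\vep}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Differential transcendence for Volterra equations]{Differential transcendence for nonlinear Volterra integral equations beyond separable kernels}
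\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A nonlinear Volterra equation whose kernel is a finite sum of separable kernels reduces to an algebraic differential equation. We prove the converse for analytic and for weakly singular kernels that do not vanish at the initial point. If the kernel is not such a sum and the nonlinearity is a polynomial with two simple zeros, then the solutions are differentially transcendental, apart from countable sets of exceptional values of the two parameters. For an analytic kernel, the least order of a differential equation for the general solution is the rank of the kernel. For Abel kernels we obtain an analog of H\"older's theorem for every nonlinear holomorphic nonlinearity with a simple zero. In particular, the fractional logistic and Riccati equations have no general solution in terms of elementary, hypergeometric, elliptic or Painlev\'e functions. For the logistic equation of rational order, only finitely many initial values in $[0,1]$ can be exceptional.
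\end{abstract}

\subjclass[2020]{45D05, 12H05, 34A08, 34M15, 33E12}

\keywords{Volterra integral equation, separable kernel, differential algebra, differential transcendence, Abel kernel, fractional logistic equation}

\maketitle

\tableofcontents

\allowdisplaybreaks

\section{Introduction}
We determine the kernels $K$ for which the solutions of the nonlinear Volterra equation
\begin{equation}\label{eq:main}
y(x)=c+\lambda\int_0^xK(x,t)F(y(t))\,dt
\end{equation}
satisfy algebraic differential equations. The kernels considered are the classical regular and weakly singular ones,
\begin{equation}\label{eq:kernel}
K(x,t)=(x-t)^{\alpha-1}H(x,t),\qquad 0<\alpha\le 1,
\end{equation}
where $H$ is analytic at the origin and $H(0,0)\ne0$. Our results are
\begin{enumerate}
\item[(i)] a characterization of the finite sums of separable kernels as the only kernels for which Eq.~\eqref{eq:main} can be treated within differential algebra, together with the exact order of the resulting differential equation (Theorems~\ref{thm:rank} and~\ref{thm:char});
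\item[(ii)] the differential transcendence of the solutions of nonlinear Abel equations for all but countably many initial values (Theorem~\ref{thm:abel}), and for all but finitely many initial values in $[0,1]$ in the case of the fractional logistic equation of rational order (Theorem~\ref{thm:logistic}).
\end{enumerate}

\subsection{Integral equations and differential algebra}
Guo, Gustavson and Li~\cite{GGL1,GGL2} have begun an algebraic theory of Volterra equations, modeled on the differential algebra of Ritt and Kolchin; see also~\cite{GR}. Its structural results concern {\bf separable} kernels $K(x,t)=k(x)h(t)$. For these, when $k$ and $h$ have no zeros, it is shown in~\cite{GGL2} that the Volterra operator
$$P_K(f)(x)=\int_0^xK(x,t)f(t)\,dt$$
is a weighted Reynolds operator whose left inverse is the differential operator $D_K(f)=h^{-1}(f/k)'$. Applying $D_K$ turns Eq.~\eqref{eq:main} into the first order differential equation $D_K(y-c)=\lambda F(y)$. A sum of $r$ separable kernels leads in the same way to an equation of order $r$. So the functions defined by these integral equations already belong to differential algebra.

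It is then a basic question how far this reduction extends, and where integral equations begin to define new functions. Linear equations do not reveal the boundary. For instance, if $K=(x-t)^{-1/2}$ and $F$ is linear, then Eq.~\eqref{eq:main} is solved by the exponential and error functions, although $K$ is not a finite sum of separable kernels.

\subsection{Kernels of infinite rank}
Our {\em first goal} is to show that nonlinear equations do reveal it. The {\bf rank} of $K$ is the least number of separable kernels with sum $K$. Let $F$ be any fixed polynomial with at least two simple zeros, such as $y-y^2$. We prove that the solutions of Eq.~\eqref{eq:main} are differentially algebraic if and only if $K$ has finite rank (Theorem~\ref{thm:char}). Here the coefficients of the differential equations may be built from any countable supply of functions fixed in advance, and the equation may depend on $c$ and $\lambda$ in an arbitrary way.

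The closest earlier results that we know are in realization theory~\cite{Br,Fl} and in the theory of the linear chain trick for delay equations~\cite{DGM}. There too, finite rank conditions characterize the systems with a finite-dimensional description. However, one asks there for a single state space that serves all inputs or all initial histories, so that infinitely many test functions are available. In Eq.~\eqref{eq:main} there are just two scalar parameters, and the conclusion concerns individual solutions. We replace the test functions by derivations of a differential field, which act on the perturbation series of the solution. This use of differential Galois symmetries is in the spirit of~\cite{MRS}.

\subsection{Abel kernels and the fractional logistic equation}
Our {\em second goal} concerns the {\bf Abel kernel} $(x-t)^{\alpha-1}/\Gamma(\alpha)$ with $0<\alpha<1$. Then Eq.~\eqref{eq:main} is the Caputo equation $D^\alpha y=\lambda F(y)$, $y(0)=c$. Whether it can be solved in closed form has been much discussed for $F(y)=y-y^2$. West~\cite{We} proposed an exact solution, and Area, Losada and Nieto~\cite{ALN} showed that his function solves the equation only when $\alpha=1$. Series solutions were given by D'Ovidio and Loreti~\cite{DL}. The same equation, in Riccati form, governs the characteristic function of the rough Heston model~\cite{ER}. We know of no earlier proof that a closed form is impossible.

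H\"older~\cite{Ho} proved that the Gamma function satisfies no algebraic differential equation, and such theorems are now available for general linear difference equations~\cite{ADH}; see~\cite{Ru} for a survey of older work. Theorem~\ref{thm:abel} is a result of this kind for nonlinear Abel equations. It allows countably many exceptional initial values, and nonconstant exceptional solutions do occur (Example~\ref{ex:cos}). For rational $\alpha$ the obstruction is arithmetic: the asymptotics of the solutions involve all the numbers $2^\alpha,3^\alpha,\dots$, whereas the coefficients of a differentially algebraic series lie in a finitely generated field.

\subsection{Outline of the paper}
In Section~\ref{sec:regular} we show that uncountably many differential equations in a family can be replaced by a single one, and we prove the rank theorem for regular kernels. Section~\ref{sec:singular} treats Abel kernels and then completes the characterization of kernels of finite rank. In Section~\ref{sec:logistic} we continue the solutions of the fractional logistic equation into the complex domain in order to bound the set of exceptions, and we give examples.

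\smallskip
\noindent{\bf Notations.} All functions are complex valued. For a polynomial $Q(Z_0,\dots,Z_m)$ and an element $y$ of a differential ring we write $Q[y]=Q(y,y',\dots,y^{(m)})$. Convolution is $(f*g)(x)=\int_0^xf(x-t)g(t)\,dt$, along the segment from $0$ to $x$, and $I^\alpha f=(x^{\alpha-1}/\Gamma(\alpha))*f$. Countable sets may be finite. We use freely the local existence, uniqueness and continuation theorems for Volterra equations and the Gronwall inequality with a locally integrable kernel~\cite{GLS}.

\section{Volterra equations with regular kernels}\label{sec:regular}
We first set up the notions used for all the kernels in Eq.~\eqref{eq:kernel}, and then specialize to $\alpha=1$.

\subsection{Differentially algebraic solutions}
Let $\cM$ be the differential field of germs at $0^+$ of functions that are meromorphic near some interval $(0,\eta)$.

\begin{defn}
\begin{enumerate}[(a)]
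\item A kernel as in Eq.~\eqref{eq:kernel} is {\bf regular} if $\alpha=1$ and {\bf weakly singular} if $\alpha<1$.
\item Its {\bf rank} is the least $r$ such that $K=\sum_{i=1}^rk_i(x)h_i(t)$ with $k_i,h_i$ analytic at $0$. It is infinite if there is no such $r$.
\item A {\bf coefficient field} is a subfield $\cB\subseteq\cM$ that contains $\CC$ and is countably generated over $\CC$.
\item A germ $y$ {\bf satisfies an equation of order at most $m$ over $\cB$} if $Q[y]=0$ for some nonzero $Q\in\cB[Z_0,\dots,Z_m]$. It is {\bf differentially algebraic over $\cB$} if this holds for some $m$, and {\bf differentially transcendental over $\cB$} otherwise.
\end{enumerate}
\end{defn}

We use the terms in (d) in any differential domain, and we omit the field when it is $\CC$. Recall that the elements that are differentially algebraic over a differential field form a differential field, and that the notion is transitive in towers. Since $x$ and $x^\alpha$ are differentially algebraic, the base fields $\CC$ and $\CC(x,x^\alpha)$ give the same notion, and so do the derivations $d/dx$ and $x\,d/dx$. In particular, if $Y(z)$ is a convergent series and $\lambda\neq0$, then $Y(\lambda x^\alpha)$ is differentially algebraic if and only if $Y(z)$ is.

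A weakly singular kernel is unbounded and so has infinite rank. For a regular kernel $K=\sum\kappa_{ij}x^it^j$, the rank is the dimension of the {\bf row space}, the span of the series $\sum_j\kappa_{ij}t^j$, $i\ge0$. Indeed, if this dimension is finite we can take the $h_i$ among the rows, and the $k_i$ are then finite linear combinations of the columns.

Let $\cR\subseteq\cM$ be the ring of convergent power series in $x$ and $x^\alpha$. Its elements have unique expansions $\sum a_\mu x^\mu$, with $\mu$ in the discrete set $\{j+n\alpha\mid j,n\ge0\}$. If $F$ is holomorphic near $c$, the solution of Eq.~\eqref{eq:main} is
\begin{equation}\label{eq:series}
y_{c,\lambda}(x)=Y(x,\lambda x^\alpha;c)\in\cR,
\end{equation}
where $Y(x,z;c)$ is a power series in $x,z$ whose coefficients are polynomials in $c$ and the $F^{(k)}(c)$, and which converges locally uniformly in $c$. To see this, write $H=\sum H_{ik}x^it^k$ and $z=\lambda x^\alpha$. Then
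$$\lambda P_K(x^jz^n)=\sum_{i,k}H_{ik}\,B(\alpha,j+k+n\alpha+1)\,x^{i+j+k}z^{n+1},$$
and the Beta values are at most $1/\alpha$. So the contraction principle applies for the norm $\|\sum a_{jn}x^jz^n\|=\sum|a_{jn}|\eta^{j+n}$ with $\eta$ small.

\begin{lemma}\label{lem:uniform}
Let $\Delta\subseteq\CC$ be a domain and let $y_s=\sum a_\mu(s)x^\mu\in\cR$ for $s\in\Delta$, with all $a_\mu$ holomorphic. Let $\cA$ be the $\CC$-algebra generated by the $a_\mu$. Suppose that, for uncountably many $s$, the germ $y_s$ satisfies an equation of order at most $m$ over a fixed coefficient field $\cB$. Then there are $\CC$-linearly independent $Q_1,\dots,Q_k\in\cR[Z_0,\dots,Z_m]$ and $q_1,\dots,q_k\in\cA$, not all zero, such that
$$\sum_iq_i(s)Q_i[y_s]=0\quad\text{for all }s\in\Delta.$$
If $\cB=\CC$, the $Q_i$ can be taken with constant coefficients.
\end{lemma}

\begin{proof}
After clearing denominators, the given equations have coefficients in a fixed subalgebra of $\cB$ of countable dimension. Expand the coefficients in a basis of $\cM$ over the fraction field of $\cR$. That field contains all derivatives of $y_s$, so each coordinate of an equation for $y_s$ is again an equation for $y_s$, and some coordinate is nonzero. Clearing denominators again, we may assume that all the equations lie in $\cR_0[Z_0,\dots,Z_m]$ for a subalgebra $\cR_0\subseteq\cR$ of countable dimension. If $\cB=\CC$ we simply take $\cR_0=\CC$.

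This space is a countable union of finite-dimensional subspaces. One of them, with basis $Q_1,\dots,Q_k$, therefore contains a nonzero equation for $y_s$ for uncountably many $s$. The coefficients of the powers of $x$ in $Q_1[y_s],\dots,Q_k[y_s]$ form a matrix over $\cA$ with $k$ columns. Its $k\times k$ minors vanish at uncountably many points of $\Delta$, hence identically. As $\cA$ is a domain, the columns are linearly dependent over $\cA$.
\end{proof}

\subsection{Moments and derivations}
In the rest of this section, $F$ is a polynomial with at least two simple zeros and $F(c)\ne0$. Define elements of $\CC[[X]]$ by
$$v_0'=F(v_0),\quad v_0(0)=c,\qquad \mu_j=\int_0^XT^jF(v_0(T))\,dT,\quad j\ge1.$$
We use the Kolchin--Ostrowski theorem~\cite{Ko} in the following form. Let $\cF$ be a differential subfield of $\CC((X))$ containing $\CC$, and let $f_1,\dots,f_n\in\CC((X))$ have derivatives in $\cF$. If the $f_i$ are algebraically dependent over $\cF$, then a nontrivial $\CC$-linear combination of them lies in $\cF$.

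\begin{lemma}\label{lem:moments}
The series $X,v_0,\mu_1,\mu_2,\dots$ are algebraically independent over $\CC$.
\end{lemma}

\begin{proof}
The series $v_0$ is not constant, so it is transcendental over $\CC$. The function $1/F$ has a nonzero residue, so it is not the derivative of a rational function. Thus $X\notin\CC(v_0)$, and $X$ is transcendental over $\CC(v_0)$.

Suppose that the $\mu_j$ are algebraically dependent over $\cF=\CC(X,v_0)$. Then $p(X)v_0'$ has a primitive in $\cF$ for some nonconstant polynomial $p$. Integration by parts gives $q(X)v_0=r'$ with $r\in\cF$, where $q=p'=\sum q_iX^i$ has degree $d\ge0$. View $r$ as a rational function of $X$ over $\CC(v_0)$. The derivative of a proper fraction is a proper fraction, so we may replace $r$ by its polynomial part $\sum_{i\le n}r_i(v_0)X^i$, with $r_n\ne0$. Then
$$(i+1)r_{i+1}(v)+F(v)\frac{dr_i}{dv}=q_iv,\qquad i\ge0.$$
If $n\ge d+2$, then $r_n$ is a nonzero constant and $dr_{n-1}/dv=-nr_n/F$, which is impossible. Hence $n\le d+1$, and $r_{d+1}$ is a constant, possibly zero. The equation for $i=d$ now shows that $(q_dv-(d+1)r_{d+1})/F(v)$ has no residues. Its numerator has degree one and must vanish at two simple zeros of $F$, a contradiction.
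\end{proof}

Fix a differential field $\Omega\supseteq\CC((X))$ with field of constants $\CC$ in which every element has a primitive. It is obtained by repeatedly adjoining missing primitives, which creates no new constants.

\begin{lemma}\label{lem:deriv}
There are a differential subfield $\cL\subseteq\CC((X))$ containing $\CC(X,v_0)$ and $\CC(X)$-linear derivations $D_l:\cL\to\Omega$, $l\ge0$, commuting with $d/dX$, such that
\begin{enumerate}[(a)]
\item every $f\in\CC((X))$ with $f'\in\cL$ lies in $\cL$;
\item $D_0v_0=F(v_0)$, while $D_lv_0=0$ and $D_l\mu_j=\delta_{lj}$ for $l,j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moments}, we can define $D_0=F(v_0)\,\partial/\partial v_0$ on $\CC(X,v_0)$, and $D_l=\partial/\partial\mu_l$ on $\CC(X,v_0,\mu_1,\mu_2,\dots)$ for $l\ge1$. They commute with $d/dX$, as one checks on the generators. By Zorn's lemma, $D_l$ has a maximal extension, with values in $\Omega$ and commuting with $d/dX$, to a differential subfield $\cL_l\subseteq\CC((X))$. Suppose that $f\in\CC((X))\setminus\cL_l$ and $f'\in\cL_l$. Then $f$ is transcendental over $\cL_l$, and we can extend $D_l$ to $\cL_l(f)$ by sending $f$ to a primitive of $D_l(f')$. This contradicts maximality. So each $\cL_l$ satisfies (a), and we take $\cL=\bigcap_l\cL_l$.
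\end{proof}

\subsection{The rank of the kernel as a differential order}
We can now identify the least order of a differential equation for the solutions.

\begin{theorem}\label{thm:rank}
Let $K$ be a regular kernel, let $F$ be a polynomial with at least two simple zeros, and let $F(c)\ne0$.
\begin{enumerate}[(a)]
\item If $K=\sum_{i=1}^rk_i(x)h_i(t)$, then every $y_{c,\lambda}$ satisfies an equation of order at most $r$ over the coefficient field generated by the $k_i,h_i$ and their derivatives.
\item If, for uncountably many $\lambda$, the solution $y_{c,\lambda}$ satisfies an equation of order at most $m$ over some fixed coefficient field, then $\rank K\le m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Call that field $\cB$ and put $w_i=\int_0^xh_iF(y)\,dt$. Then $y=c+\lambda\sum k_iw_i$ and $w_i'=h_iF(y)$. So $\cB(w_1,\dots,w_r)$ contains $y,y',\dots,y^{(r)}$ and has transcendence degree at most $r$ over $\cB$. This argument is valid for every $c$.

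(b) Write $K=\sum\kappa_{ij}x^it^j$. After rescaling $\lambda$ we may assume $\kappa_{00}=1$. By Eq.~\eqref{eq:series} and Lemma~\ref{lem:uniform}, the family $y_{c,\lambda}$ satisfies a nonzero equation of order at most $m$ with coefficients in $\CC[[x]][\lambda]$. Substitute $x=\vep X$ and $\lambda=1/\vep$. This embeds $\CC[[x]][\lambda]$ in $\CC[X]((\vep))$ and turns the solution into
$$v=Y(\vep X,X;c)=\sum_{n\ge0}v_n\vep^n\in\CC[[X]][[\vep]].$$
So $Q[v]=0$, with respect to $d/dX$, for some nonzero $Q\in\CC[X]((\vep))[Z_0,\dots,Z_m]$. Choose such a $Q$ of least total degree. Then the linear differential operator
$$L=\sum_{i=0}^m\frac{\partial Q}{\partial Z_i}[v]\,\frac{d^i}{dX^i}$$
is nonzero. Its kernel in $\Omega((\vep))$ has dimension at most $m$ over the constant field $\CC((\vep))$.

The integral equation becomes
\begin{equation}\label{eq:scaled}
v=c+\sum_{i,j\ge0}\kappa_{ij}\vep^{i+j}X^iM_j,\qquad M_j=\int_0^XT^jF(v)\,dT.
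\end{equation}
In particular, $v_0$ is the series defined above, and $M_j\equiv\mu_j\pmod\vep$ for $j\geq1$. We claim that $v$ and all $M_j$ lie in $\cL[[\vep]]$. This is clear modulo $\vep$. If it holds modulo $\vep^n$, then differentiating Eq.~\eqref{eq:scaled} gives $v_n'-F'(v_0)v_n\in\cL$, that is, $(v_n/F(v_0))'\in\cL$. By Lemma~\ref{lem:deriv}(a), first $v_n$ and then the coefficients of $\vep^n$ in the $M_j$ lie in $\cL$.

Let the $D_l$ act coefficientwise on $\cL((\vep))$. They annihilate the coefficients of $Q$, so $L(D_lv)=0$. Let $J$ be the set of orders of vanishing at $t=0$ of the nonzero elements of the row space of $K$. Then $0\in J$ and $J$ has $\rank K$ elements. It remains to show that the $D_lv$, $l\in J$, are linearly independent over $\CC((\vep))$.

Otherwise $Dv=0$ for a finite sum $D=\sum_{l\in J}a_lD_l$, where the $a_l\in\CC[[\vep]]$ do not all vanish at $\vep=0$. Reduction modulo $\vep$ gives $a_0(0)F(v_0)=0$, so $a_0(0)=0$. Put $W_j=DM_j$. Then $W_j'=X^jF'(v)Dv=0$, so $W_j\in\CC[[\vep]]$. By Lemma~\ref{lem:deriv}(b), we have $W_l(0)=a_l(0)$ for $l\in J\setminus\{0\}$. Applying $D$ to Eq.~\eqref{eq:scaled} and comparing powers of $X$ gives $\sum_j\kappa_{ij}\vep^jW_j=0$ for every $i$. Therefore
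$$\sum_j\beta_j\vep^jW_j=0\quad\text{for every element }\sum_j\beta_jt^j\text{ of the row space}.$$
An element of order $l$ yields $W_l(0)=0$. Thus $a_l(0)=0$ for all $l\in J$, a contradiction.
\end{proof}

\section{Volterra equations with weakly singular kernels}\label{sec:singular}
For a weakly singular kernel, the scaling used above leads to an Abel equation instead of a differential equation, and a different argument is needed. Except in Theorem~\ref{thm:char} and Example~\ref{ex:regular}, we assume from now on that $0<\alpha<1$.

\subsection{Coefficients of differentially algebraic series}
The arithmetic obstruction comes from the following notion.

\begin{defn}
The exponent $\alpha$ is of {\bf infinite type} if the numbers $n^\alpha$, $n\ge1$, are not all contained in one finitely generated subfield of $\CC$.
\end{defn}

\begin{lemma}\label{lem:type}
Every rational $\alpha\in(0,1)$ is of infinite type, and so are all but countably many $\alpha\in(0,1)$.
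\end{lemma}

\begin{proof}
The algebraic numbers in a finitely generated field form a number field. If $\alpha\in(0,1)$ is rational and $p$ is prime, then a number field contains $p^\alpha$ only if $p$ ramifies in it, and only finitely many primes do. For the second claim, distinct monomials in the functions $\alpha\mapsto p^\alpha$ are distinct exponential functions. So a nonzero rational polynomial in them has countably many zeros, and outside a countable set of $\alpha$ the numbers $p^\alpha$ are algebraically independent.
\end{proof}

For an integer $q\ge1$, let $\cK=\CC((x^{-1/q}))$ with the derivation $\partial=d/dx$. Equip $\cK[[\xi]]$ with the derivation $\partial+\xi\,\partial/\partial\xi$, so that $\xi$ behaves as $e^x$. For series in $\CC[[\xi]]$, the next lemma goes back to Hurwitz~\cite{Hu}.

\begin{lemma}\label{lem:hurwitz}
If $G=\sum_nG_n\xi^n\in\cK[[\xi]]$ is differentially algebraic, then the complex coefficients of all the $G_n$ lie in one finitely generated subfield of $\CC$.
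\end{lemma}

\begin{proof}
Constants are differentially algebraic over $\QQ$, so $G$ is too. Choose a nonzero $Q\in\QQ[Z_0,\dots,Z_m]$ of least total degree with $Q[G]=0$. The series $(\partial Q/\partial Z_j)[G]$ are not all zero. Let $\nu$ be the least of their orders in $\xi$, and let $a_j\in\cK$ be their coefficients of $\xi^\nu$. Let $\bar a_j$ be the coefficient in $a_j$ of the highest power of $x$ that occurs in any of $a_0,\dots,a_m$.

Suppose that $G+f\xi^n+\cdots$ is another solution, with $0\ne f\in\cK$ and $n>\nu$. The coefficient of $\xi^{n+\nu}$ in the equation gives $\sum_ja_j(n+\partial)^jf=0$. Since $\partial$ lowers degrees in $x$, it follows that $\sum_j\bar a_jn^j=0$. Hence there is $n_0$ such that $G$ is the only solution with the coefficients $G_0,\dots,G_{n_0}$.

Let $k$ be the field generated by the complex coefficients of $G_0,\dots,G_{n_0}$. An automorphism of $\CC$ over $k$, applied coefficientwise, commutes with the derivation and so fixes $G$. Thus all coefficients of $G$ lie in $k$. This proves the lemma for $G\in\CC[[\xi]]$, and hence for Laurent series in any one variable.

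In general it now suffices to show that each $G_n$, a Laurent series in $x^{-1/q}$, is differentially algebraic. If $G_0,\dots,G_{n-1}$ are, then so is $\xi^{-n}(G-\sum_{i<n}G_i\xi^i)$. Setting $\xi=0$ commutes with the derivation and gives the claim for $G_n$.
\end{proof}

\subsection{Differential transcendence for Abel equations}
We recall some facts about the Mittag-Leffler function $E_\alpha(z)=\sum_nz^n/\Gamma(1+n\alpha)$. On the Riemann surface of the logarithm put
$$E(x)=E_\alpha(x^\alpha),\qquad R=E',\qquad \sigma=E-\frac{e^x}\alpha,\qquad\rho=\sigma'=R-\frac{e^x}\alpha.$$
Let $\tilde\sigma=-\sum_{n\ge1}x^{-n\alpha}/\Gamma(1-n\alpha)$. By~\cite[Theorems~1.3 and~1.4]{Pod}, as $x\to\infty$ we have
\begin{equation}\label{eq:ML}
\sigma\sim\tilde\sigma\quad\text{for }|\arg x|<\pi,\qquad E\sim\tilde\sigma\quad\text{for }\frac\pi2<\arg x<\frac{2\pi}\alpha-\frac\pi2,
\end{equation}
uniformly on closed subsectors. Such expansions can be differentiated termwise. Near $0$, both $R$ and $\rho$ are $O(|x|^{\alpha-1})$. Since $R=\sum_{n\ge1}x^{n\alpha-1}/\Gamma(n\alpha)$, we have
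\begin{equation}\label{eq:laplace}
\int_0^\infty R(t)e^{-pt}\,dt=\Lambda(p):=\frac1{p^\alpha-1},\qquad\re p>1,
\end{equation}
and the equation $y=c+I^\alpha(y+N(y))$ is equivalent to
\begin{equation}\label{eq:voc}
y=cE+R*N(y).
\end{equation}

\begin{theorem}\label{thm:abel}
Let $0<\alpha<1$. Let $F$ be holomorphic on a domain $\Delta$, not of the form $ay+b$, and with a simple zero in $\Delta$. Then there is a countable subset of $\Delta$ such that, for every $c\in\Delta$ outside it and every $\lambda\ne0$, the solution of $y=c+\lambda I^\alpha F(y)$ is differentially transcendental.
\end{theorem}

The solution is a power series $Y(\lambda x^\alpha;c)$ in $\lambda x^\alpha$ alone, so the value of $\lambda\ne0$ is irrelevant. After translating $y$ and rescaling $F$, we may therefore assume that $\lambda=1$, $0\in\Delta$ and
$$F(y)=y+N(y),\qquad N(y)=O(y^2),\quad N\ne0.$$
We suppose that the solution is differentially algebraic for uncountably many $c$, and reach a contradiction as follows.
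\begin{enumerate}[leftmargin=5em]
\item[\bf Step 1.] Obtain one differential equation for the expansion of the solution in powers of $c$ (\S~\ref{sss:one}).
\item[\bf Step 2.] Exclude irrational $\alpha$ by the linear term of this expansion (\S~\ref{sss:two}).
\item[\bf Step 3.] For rational $\alpha$, compute the two leading exponential orders of every term (\S~\ref{sss:three}).
\item[\bf Step 4.] Recover the numbers $n^\alpha$ from these, and apply Lemmas~\ref{lem:type} and~\ref{lem:hurwitz} (\S~\ref{sss:four}).
\end{enumerate}

\subsubsection{{\bf Step 1.} A formal family of solutions}\label{sss:one}
Put $c=\alpha s$ and expand the solution as $y=\sum_{n\ge1}y_n(x)s^n$. By Eq.~\eqref{eq:voc},
\begin{equation}\label{eq:yn}
y_1=e^x+\alpha\sigma,\qquad y_n=R*[s^n]N(y),\quad n\ge2,
\end{equation}
where the coefficient $[s^n]N(y)$ is a polynomial in $y_1,\dots,y_{n-1}$. So every $y_n$ is holomorphic on the half-plane $\Pi=\{\re x>0\}$ and bounded on its bounded subsets.

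Uncountably many of the supposed equations have the same order. Lemma~\ref{lem:uniform} with $\cB=\CC$ gives one nonzero equation for all the solutions, with coefficients that are holomorphic in $c$ and independent of $x$. Expanding it in $s$ and continuing in $x$, we see that the formal series $y\in\mathcal O(\Pi)[[s]]$ is differentially algebraic over the field of constants $\CC((s))$.

We will use the following observation. Let $\cA$ be a differential domain containing $\CC[[s]]$ as constants, and let $\chi$ be a homomorphism of differential $\CC$-algebras from $\cA$ to a differential domain, with $\chi(s)=0$. Then, for $w\in\cA$,
\begin{equation}\label{eq:special}
w\text{ differentially algebraic over }\CC((s))\ \Longrightarrow\ \chi(w)\text{ differentially algebraic}.
\end{equation}
Indeed, multiply an equation for $w$ by a power of $s$ so that its coefficients lie in $\CC[[s]]$ and do not all vanish at $s=0$, and apply $\chi$.

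\subsubsection{{\bf Step 2.} Irrational exponents}\label{sss:two}
Applying \eqref{eq:special} to $y/s$ and evaluation at $s=0$, we find that $E_\alpha$ is differentially algebraic. The next lemma then forces $\alpha$ to be rational. It reflects the known relation between Gevrey orders and Newton polygons (cf.~\cite{Ma}). We include a direct proof, by the method of Bender~\cite{Be}.

\begin{lemma}
If $\alpha\in(0,1)$ is irrational, then $E_\alpha$ is differentially transcendental.
\end{lemma}

\begin{proof}
Otherwise, by the second expansion in Eq.~\eqref{eq:ML}, the formal series
$$f=\sum_{n\ge1}a_nt^n,\qquad a_n=\frac1{\Gamma(1-n\alpha)}=\frac{\sin\pi n\alpha}{\pi n\alpha}\,g_n,\qquad g_n=\Gamma(1+n\alpha),$$
is differentially algebraic. Use the derivation $t\,d/dt$, and let $Q\in\CC[Z_0,\dots,Z_m]$ be nonzero of least total degree with $Q[f]=0$. Write $(\partial Q/\partial Z_j)[f]=\sum_kq_{jk}t^k$. The $q_{jk}$ are not all zero.

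Fix $L\geq1$ and let $n\ge3L$. The coefficient of $t^n$ in $Q[f]$ is a combination of products $a_{n_1}\cdots a_{n_d}$ with $\sum n_i=n$ and $d\le\deg Q$. The number of these products and their multipliers are bounded by a polynomial in $n$. The products in which some $n_i$ exceeds $n-L$ contribute
\begin{equation}\label{eq:bender}
\sum_{j\le m}\sum_{k<L}q_{jk}(n-k)^ja_{n-k}.
\end{equation}
In any other product the indices can be split into two groups, both with sum in $[L,n-L]$. Since $(g_n)$ is log-convex and $g_0=1$, we then have $\prod g_{n_i}\le g_Lg_{n-L}$. By Stirling's formula, the sum \eqref{eq:bender} is therefore $O(n^{C-L\alpha}g_n)$, with an exponent $C$ independent of $L$. On the other hand, for fixed $j$ and $k$,
$$(n-k)^ja_{n-k}=\pi^{-1}\alpha^{-1-k\alpha}\,n^{j-1-k\alpha}g_n\big(\sin\pi(n-k)\alpha+o(1)\big).$$
As $\alpha$ is irrational, the maximum of $j-k\alpha$ subject to $q_{jk}\ne0$ is attained at exactly one pair $(j,k)$. Taking $L$ large, we conclude that $\sin\pi(n-k)\alpha\to0$ as $n\to\infty$, which is false.
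\end{proof}

\subsubsection{{\bf Step 3.} The two leading exponential orders}\label{sss:three}
Now let $\alpha$ be rational with denominator $q$. Let $\cS$ be the set of holomorphic functions $\varphi$ on $\Pi$ that have an asymptotic expansion $\tilde\varphi\in\cK=\CC((x^{-1/q}))$ at infinity, uniformly on closed subsectors. It is a differential ring, and $\varphi\mapsto\tilde\varphi$ is a differential homomorphism that annihilates $e^{-x}$.

Let $g$ be holomorphic on $\Pi$ and $O(|t|^{\alpha-1}e^{-\re t/2})$ on closed subsectors, with Laplace transform $\hat g$. Let $\psi\in\cS$ be bounded near $0$. Then
\begin{equation}\label{eq:watson}
g*\psi\in\cS,\qquad\widetilde{g*\psi}=\hat g(\partial)\tilde\psi:=\sum_{k\ge0}\frac{\hat g^{(k)}(0)}{k!}\,\partial^k\tilde\psi.
\end{equation}
Indeed, the part $|t|>|x|/2$ of $\int_0^xg(t)\psi(x-t)\,dt$ is exponentially small. In the other part, if $\psi=O(|x|^d)$ at infinity, we insert $\psi(x-t)=\sum_{k<n}(-t)^k\psi^{(k)}(x)/k!+O(|t|^n|x|^{d-n})$ and integrate.

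Define $U=\sum_{n\ge1}u_n\xi^n$ and numbers $b_j$ by
\begin{equation}\label{eq:U}
u_1=1,\qquad u_n=\Lambda(n)\,[\xi^n]N(U)\quad(n\ge2),\qquad N'(U)=\sum_{j\ge1}b_j\xi^j.
\end{equation}
Let $\pr$ be the projection of $\cK$ onto $x^{-\alpha}\CC((1/x))$ that keeps the terms with exponent in $-\alpha+\mathbb Z$. It commutes with $\partial$ and annihilates constants. On its image, $\partial$ is bijective and lowers degrees by one, so this image is a vector space over the field $\CC((\partial))$. For $m\ge1$, let $\Lambda(m+\partial)\in\CC((\partial))$ be given by the Laurent expansion of $\Lambda$ at $m$.

\begin{prop}\label{pp:orders}
For $n\ge1$ we have $y_n=u_ne^{nx}+e^{(n-1)x}\varphi_{n-1}$ with $\varphi_{n-1}\in\cS$. Moreover $\varphi_0=\alpha\sigma$ and, with $\tilde\psi_m=\sum_{j=1}^mb_j\tilde\varphi_{m-j}$,
\begin{equation}\label{eq:phi}
\pr\tilde\varphi_1=\Lambda(1+\partial)\pr\tilde\psi_1,\qquad\tilde\varphi_m=\Lambda(m+\partial)\tilde\psi_m,\quad m\ge2.
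\end{equation}
\end{prop}

\begin{proof}
The case $n=1$ is in Eq.~\eqref{eq:yn}. Let $n=m+1\ge2$. By induction and Taylor's formula for $N$,
$$[s^n]N(y)=e^{nx}\,[\xi^n]N(U)+e^{mx}\psi_m,$$
where $\psi_m\in\cS$ is bounded near $0$ and differs from $\sum_jb_j\varphi_{m-j}$ by an element of $e^{-x}\cS$. So $\psi_m$ has the stated expansion. We convolve both terms with $R$. By Eq.~\eqref{eq:laplace},
$$R*e^{nx}=\Lambda(n)e^{nx}-\frac{e^x}{\alpha(n-1)}-\int_0^\infty\rho(x+t)e^{-nt}\,dt.$$
Thus the first term produces $u_ne^{nx}$, and it contributes a constant to $\tilde\varphi_m$ if $m=1$ and nothing if $m\ge2$.

The second term contributes $(Re^{-mx})*\psi_m$ to $\varphi_m$. If $m\ge2$, then Eq.~\eqref{eq:watson} finishes the proof. If $m=1$, this contribution is
$$\frac1\alpha\int_0^x\psi_1(t)\,dt+(\rho e^{-x})*\psi_1.$$
The series $\tilde\psi_1=\alpha b_1\tilde\sigma$ has no term $x^{-1}$, because $1/\Gamma(0)=0$. So the primitive lies in $\cS$. Eq.~\eqref{eq:watson} applies to the convolution, and the Laplace transform of $\rho e^{-x}$ is $\Lambda(1+p)-1/(\alpha p)$. Applying $\pr$ gives the first formula in Eq.~\eqref{eq:phi}.
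\end{proof}

Since $N\ne0$, there is an index $j$ with $b_j\ne0$. Many of the $u_n$ may vanish, but the next lemma rules out cancellation in the second exponential order.

\begin{lemma}\label{lem:nonzero}
If $b_j\ne0$ and $m$ is a positive multiple of $j$, then $\tilde\varphi_m\ne0$.
\end{lemma}

\begin{proof}
Consider the polynomial
$$G_m(T_1,\dots,T_m)=\sum_{0=m_0<m_1<\dots<m_k=m}\ \prod_{i=1}^kb_{m_i-m_{i-1}}T_{m_i}.$$
It has degree at most one in each variable. It is nonzero, since $T_jT_{2j}\cdots T_m$ has coefficient $b_j^{m/j}$. By Eq.~\eqref{eq:phi},
$$\pr\tilde\varphi_m=g(\partial)\pr\tilde\varphi_0,\qquad g(p)=G_m\big(\Lambda(1+p),\dots,\Lambda(m+p)\big).$$
Since $\pr\tilde\varphi_0\ne0$, it suffices to show that the meromorphic germ $g$ at $p=0$ is nonzero.

Put $\Lambda^*(p)=1/(e^{2\pi i\alpha}p^\alpha-1)$, which differs from $\Lambda(p)$. Given a subset of $\{1,\dots,m\}$, continue $g$ along a loop that winds once around $-k$ for each $k$ in the subset, and zero times for the other $k$. This replaces $\Lambda(k+p)$ by $\Lambda^*(k+p)$ exactly for $k$ in the subset. So if $g=0$, then $G_m$ vanishes on a product of $m$ two-element subsets of the field of meromorphic germs. This is impossible for a nonzero polynomial of degree at most one in each variable.
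\end{proof}

\subsubsection{{\bf Step 4.} Rational exponents}\label{sss:four}
\begin{proof}[Proof of Theorem~\ref{thm:abel}]
We keep the supposition made after the statement, so that $\alpha$ is rational by Step~2.

We first show that the Taylor coefficients of $N$ at $0$ lie in a finitely generated field. This is clear if $F$ is a polynomial. In general, let $F(c)\ne0$ and let $Y(z;c)=\sum Y_nz^n$ be differentially algebraic. By Lemma~\ref{lem:hurwitz}, the $Y_n$ lie in a finitely generated field. As $\alpha$ is rational, so do the numbers $\Gamma(1+n\alpha)$, and hence the coefficients $Y_{n+1}\Gamma(1+(n+1)\alpha)/\Gamma(1+n\alpha)$ of $F(Y)$. Since $Y_1\ne0$, the series $Y-c$ has a compositional inverse, so all $F^{(k)}(c)$ lie in a finitely generated field. Thus some nonzero rational polynomial vanishes at $(F(c),F'(c),\dots)$. One such polynomial serves for uncountably many $c$. Hence $F$ is differentially algebraic, and Lemma~\ref{lem:hurwitz} gives the claim.

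Put $\xi=se^x$ and $\cA=\cS[[\xi]]\subseteq\mathcal O(\Pi)[[s]]$. This differential domain contains $\CC[[s]]$, since $s=e^{-x}\xi$. Taking asymptotic expansions of the coefficients is a differential homomorphism $\chi:\cA\to\cK[[\xi]]$ with $\chi(s)=0$. By Proposition~\ref{pp:orders},
$$y=U(\xi)+s\Phi,\qquad\Phi=\sum_{m\ge0}\varphi_m\xi^m\in\cA.$$
By \eqref{eq:special}, the series $U=\chi(y)$ is differentially algebraic. Then $\Phi=(y-U(\xi))/s$ is differentially algebraic over $\CC((s))$, and \eqref{eq:special} shows that $\sum_m\tilde\varphi_m\xi^m$ is differentially algebraic. By Lemma~\ref{lem:hurwitz}, one finitely generated field $k$ contains the coefficients of $N$, of $U$ and of all $\tilde\varphi_m$. It then contains the $b_j$ and the coefficients of all $\tilde\psi_m$.

Fix $j$ with $b_j\ne0$ and let $m\ge2$ be a multiple of $j$. By Lemma~\ref{lem:nonzero} and Eq.~\eqref{eq:phi}, the series $\tilde\varphi_m$ and $\tilde\psi_m$ are nonzero, and their leading coefficients have ratio $\Lambda(m)=1/(m^\alpha-1)$. So $m^\alpha\in k$. Hence $n^\alpha=(2jn)^\alpha/(2j)^\alpha\in k$ for every $n\ge1$, contrary to Lemma~\ref{lem:type}.
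\end{proof}

\subsection{The characterization of kernels of finite rank}
We now combine the regular and the weakly singular cases.

\begin{theorem}\label{thm:char}
Let $K$ be a regular or weakly singular kernel, and let $F$ be a polynomial with at least two simple zeros. The following are equivalent.
\begin{enumerate}[(a)]
\item The kernel $K$ is a finite sum of separable kernels.
\item There is a coefficient field over which every solution $y_{c,\lambda}$ of Eq.~\eqref{eq:main} is differentially algebraic.
\item There are a coefficient field $\cB$ and uncountably many $c$, for each of which $y_{c,\lambda}$ is differentially algebraic over $\cB$ for uncountably many $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:rank}(a) shows that (a) implies (b), and (b) clearly implies (c). Assume (c). For each $c$ in (c), uncountably many of the equations have the same order $m$. If $K$ is regular, we choose such a $c$ with $F(c)\ne0$ and obtain (a) from Theorem~\ref{thm:rank}(b).

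It remains to exclude a weakly singular $K$. In Eq.~\eqref{eq:series}, the function $Y(0,x^\alpha;c)$ solves the Abel equation $y=c+H(0,0)\Gamma(\alpha)I^\alpha F(y)$. By Theorem~\ref{thm:abel}, we can choose $c$ in (c) so that this function is differentially transcendental. Lemma~\ref{lem:uniform} gives a nonzero $Q\in\cR[\lambda][Z_0,\dots,Z_m]$ with $Q[Y(x,\lambda x^\alpha;c)]=0$ identically in $\lambda$. After multiplying by a power of $x$, we may write this equation with respect to the derivation $x\,d/dx$.

Give $x^\mu\lambda^n$ the weight $\mu-n\alpha$. The derivation preserves weights. All terms of $Y(x,\lambda x^\alpha;c)$ have nonnegative weight, and the part of weight zero is $Y(0,\lambda x^\alpha;c)$. The weights occurring in $Q$ have a minimum. If $Q_0$ is the part of that weight, then $Q_0[Y(0,\lambda x^\alpha;c)]=0$. The coefficients of $Q_0$ are finite sums of terms $x^\mu\lambda^n$ in which $\mu$ determines $n$. So $\lambda=1$ gives a nonzero equation for $Y(0,x^\alpha;c)$ over $\CC(x,x^\alpha)$, a contradiction.
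\end{proof}

\section{The fractional logistic equation}\label{sec:logistic}
Theorem~\ref{thm:abel} does not prevent the exceptional initial values from being dense. For the logistic equation we now show that they are isolated.

\begin{theorem}\label{thm:logistic}
Let $\alpha\in(0,1)$ be rational or, more generally, of infinite type. Let $\lambda\ne0$. The set of $c$ for which the solution of
$$y=c+\lambda I^\alpha(y-y^2)$$
is differentially algebraic meets every compact subset of $\{|c|<1\}\cup\{|c-1|<1\}$ in a finite set. In particular, the solution is differentially transcendental for all but finitely many $c\in[0,1]$, and for every sufficiently small $c\ne0$.
\end{theorem}

The substitution $y\mapsto1-y$ replaces $(c,\lambda)$ by $(1-c,-\lambda)$, and the value of $\lambda$ is irrelevant. So we take $\lambda=1$, fix $r<1$, and prove that the exceptional $c$ have no accumulation point in the disc $|c|<r$.

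Here $N(y)=-y^2$, and Eq.~\eqref{eq:U} reads
\begin{equation}\label{eq:Ulog}
(n^\alpha-1)u_n=-\sum_{i=1}^{n-1}u_iu_{n-i},\qquad u_1=1.
\end{equation}
The series $U$ converges, by comparison with the Catalan recursion, and $(-1)^{n-1}u_n>0$ for all $n$. So the $u_n$ generate a field containing every $n^\alpha$. By Lemma~\ref{lem:hurwitz}, {\em the series $U$ is differentially transcendental}. We will exhibit $U(\xi e^x)$ as a limit of translates of an analytic continuation of the solution. Limits of this kind were used for ordinary differential equations by Costin and Costin~\cite{CC}.

\subsection{Continuation along contours}
Let $\Gamma$ be a path from $0$, with a continuous determination of the arguments of its {\bf chords} $x-t$, where $t$ precedes $x$ on $\Gamma$. Along $\Gamma$ we consider Eq.~\eqref{eq:voc} in the form
\begin{equation}\label{eq:contour}
y(x)=cE(x)-\int_{\Gamma[0,x]}R(x-t)y(t)^2\,dt.
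\end{equation}

We use two kinds of paths. Fix $L>1$ and a smooth nonincreasing function $\vartheta$ with $\vartheta=\pi/\alpha$ on $[0,1]$, $\vartheta=3\pi/4$ on $[L,\infty)$ and $|u\vartheta'(u)|\le1/4$. For $A>0$ define the {\bf spiral}
$$\gamma(u)=ue^{i\vartheta(u/A)},\qquad u\ge0.$$
For $0\le u'<u$, the inequality $u'\log(u/u')\le u-u'$ gives
\begin{equation}\label{eq:chord}
\gamma(u)-\gamma(u')=(u-u')e^{i\vartheta(u/A)}(1+\zeta),\qquad|\zeta|\le1/4.
\end{equation}
So we can take the argument of this chord within $\pi/8$ of $\vartheta(u/A)$.

For $\ell>LA$, the {\bf bent path} $\Gamma_\ell$ follows $\gamma$ up to the corner $a=\ell e^{3\pi i/4}$ and then follows the half-line $\Gamma_\ell(\ell+v)=a+v$, $v\ge0$. The chords ending on this half-line have arguments in $[0,7\pi/8]$. On both kinds of paths, the length of a chord is comparable to the difference of the parameters, with absolute constants.

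Let $\omega(u)=\min(u^{\alpha-1},u^{-\alpha-1})$, a decreasing integrable function on $(0,\infty)$. By Eq.~\eqref{eq:ML},
\begin{align}
|E(x)|&\le C(1+|x|)^{-\alpha},&|R(x)|&\le C\omega(|x|)&&\text{if }\tfrac{5\pi}8\le\arg x\le\tfrac\pi\alpha+\tfrac\pi8,\label{eq:est1}\\
|\sigma(x)|&\le C(1+|x|)^{-\alpha},&|\rho(x)|&\le C\omega(|x|)&&\text{if }|\arg x|\le\tfrac{15\pi}{16}.\label{eq:est2}
\end{align}
Here and below, $C$ denotes constants that depend only on $\alpha$.

\begin{lemma}\label{lem:cont}
Let $y$ be a continuous solution of Eq.~\eqref{eq:contour} with $|y|\le1$ on an initial arc of a spiral or bent path. Then $y$ is the analytic continuation of the germ $Y(x^\alpha;c)$ along this arc. At the points $a+v$, $v\ge1$, of the arc, it extends to discs whose radius depends only on $\alpha$, with a bound that depends only on $\alpha$.
\end{lemma}

\begin{proof}
Near $0$ we have $y=Y(x^\alpha;c)$ by uniqueness. Let $x_0\ne0$ lie on the arc. There is an open interval $I$ of length $15\pi/16$ that contains the arguments of all chords ending near $x_0$. If $x_0$ is on the half-line, we take $I=(-\pi/32,29\pi/32)$. For $x_1$ shortly before $x_0$ and $\eta\le1$, consider the convex sector
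$$\Sigma=\{x_1+\zeta\mid0<|\zeta|<\eta,\ \arg\zeta\in I\}.$$
If $x\in\Sigma$ and $t$ precedes $x_1$, then $\arg(x-t)\in I$ and $|x-t|\ge|x_1-t|/C$. So
$$h(x)=cE(x)-\int_{\Gamma[0,x_1]}R(x-t)y(t)^2\,dt$$
is holomorphic on $\Sigma$, continuous on its closure, and bounded by a number $B$ that is independent of $\eta$ and of $x_1$ near $x_0$. For $\eta$ small in terms of $B$ and $\alpha$, the contraction principle gives a solution of
$$f(x)=h(x)-\int_{x_1}^xR(x-t)f(t)^2\,dt$$
that is holomorphic on $\Sigma$, continuous on its closure, and bounded by $B+1$. If $x$ is on the path, then Cauchy's theorem allows us to replace the segment of integration by the arc of the path, since both lie in the convex set of $t\in\Sigma$ with $\arg(x-t)\in I$. By uniqueness, $f=y$ on the path. Taking $|x_0-x_1|\le\eta/2$, we get a holomorphic extension of $y$ near $x_0$. These extensions agree on arcs, so they form an analytic continuation.

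For $x_0=a+v$ with $v\ge1$, write
$$h(x)=we^{x-x_1}+\Big(c\sigma(x)-\int_{\Gamma[0,x_1]}\rho(x-t)y(t)^2\,dt\Big)$$
with a constant $w$. The term in parentheses is bounded by $C$, by Eq.~\eqref{eq:est2}. So is $w$, because $h(x_1)=y(x_1)$. Thus $B$ and $\eta$ depend only on $\alpha$, and we can take $x_1=x_0-\eta/2$.
\end{proof}

\begin{lemma}\label{lem:spiral}
If $A$ is large enough, then for all $|c|<r$ Eq.~\eqref{eq:contour} has a solution on the whole spiral. It is holomorphic in $c$, bounded by $1$, and tends to $0$ at infinity uniformly in $c$.
\end{lemma}

\begin{proof}
First consider the ray $x=ue^{i\pi/\alpha}$. The function $E_-(u)=E_\alpha(-u^\alpha)$ decreases from $1$ to $0$, by the complete monotonicity of $E_\alpha(-u)$~\cite{Pol} and Eq.~\eqref{eq:ML}. On the ray the equation reads $y=cE_-+|E_-'|*y^2$. Since $rE_-+r^2(1-E_-)\le r$, its Picard iterates are bounded by $r$. They converge locally uniformly to a global solution that is holomorphic in $c$. Put $m(u)=\sup_{|c|<r}|y|$ and $m_\infty=\limsup_{u\to\infty}m(u)$. The equation gives $m_\infty\le m_\infty^2$. As $m_\infty\le r<1$, we get $m_\infty=0$.

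The spiral agrees with the ray for $u\le A$. For $u\ge A$ the equation is
$$y(\gamma(u))=h(u)-\int_A^uR(\gamma(u)-\gamma(u'))\,y(\gamma(u'))^2\gamma'(u')\,du',$$
where $h$ consists of $cE$ and the integral over $[0,A]$. By Eqs.~\eqref{eq:chord} and~\eqref{eq:est1}, the kernel is bounded by $C\omega(u-u')$, and
$$|h(u)|\le Cu^{-\alpha}+C\int_0^u\omega(u-u')m(u')^2\,du'.$$
The right-hand side is independent of $A$ and tends to $0$ as $u\to\infty$. So, for large $A$, the equation defines a contraction of a small ball in the space of continuous functions of $(u,c)$, $u\ge A$, that are bounded, are holomorphic in $c$, and tend to $0$ uniformly as $u\to\infty$.
\end{proof}

\subsection{An analytic obstruction}
Fix $A$ as in Lemma~\ref{lem:spiral}. On the half-line of $\Gamma_\ell$ put $f(v)=y(a+v)$. Separating the exponential parts of $E$ and $R$, Eq.~\eqref{eq:contour} becomes
\begin{equation}\label{eq:half}
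f(v)=h_\ell(v)-\int_0^v\rho(v-t)f(t)^2\,dt+e^v\Big(w_\ell-\frac1\alpha\int_0^ve^{-t}f(t)^2\,dt\Big),
\end{equation}
where, with integrals along the spiral,
\begin{align*}
h_\ell(v)&=c\sigma(a+v)-\int_0^a\rho(a+v-t)y(t)^2\,dt,\\
w_\ell&=\frac1\alpha\Big(ce^a-\int_0^ae^{a-t}y(t)^2\,dt\Big)=y(a)-h_\ell(0).
\end{align*}
By Eq.~\eqref{eq:est2}, the supremum norm of $h_\ell$ is at most $C\ell^{-\alpha}+C\int_0^\ell\omega(\ell-u)|y(\gamma(u))|^2du$. Hence
\begin{equation}\label{eq:small}
\|h_\ell\|\to0,\qquad w_\ell\to0\qquad\text{as }\ell\to\infty,\text{ uniformly in }c.
\end{equation}

Put $\tau=1/\alpha+\int_0^\infty|\rho(t)|\,dt$. Fix $\delta>0$ so small that $8\tau\delta<1$ and that every number of modulus $\delta$ equals $U(\xi)$ for some $\xi$ with $\sum_n|u_n\xi^n|\le2\delta$. Choose $\ell_0>LA$ such that $\|h_\ell\|,|w_\ell|\le\delta/4$ for all $\ell\ge\ell_0$ and $|c|<r$. The operator
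$$(Tg)(v)=-\int_0^v\rho(v-t)g(t)\,dt+\frac1\alpha\int_v^\infty e^{v-t}g(t)\,dt$$
has norm at most $\tau$ on the space $C_b[0,\infty)$ of bounded continuous functions. So for $\ell\ge\ell_0$ there is a unique $f_\ell^*$ in this space with $\|f_\ell^*\|\le\delta$ and $f_\ell^*=h_\ell+T((f_\ell^*)^2)$. As in the Lyapunov--Perron method, define
$$S(\ell,c)=w_\ell-\frac1\alpha\int_0^\infty e^{-t}f_\ell^*(t)^2\,dt.$$

\begin{prop}\label{pp:S}
Let $\ell\ge\ell_0$ and $|c|<r$.
\begin{enumerate}[(a)]
\item The function $S(\ell,c)$ is holomorphic in $c$, and $S(\ell,c)=\alpha^{-1}e^ac+O(c^2)$.
\item For fixed $c$, it is real-analytic in $\ell$.
\item If $S(\ell,c)\ne0$, then the solution $f$ of Eq.~\eqref{eq:half} attains the modulus $\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The fixed point $f^*_\ell$ is a uniform limit of iterates, so it depends holomorphically on $h_\ell\in C_b[0,\infty)$ for $\|h_\ell\|<\delta/2$. Thus $y$, $h_\ell$ and $f_\ell^*$ are holomorphic in $c$. They vanish at $c=0$, and the claim follows from the first formula for $w_\ell$.

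(b) Let $a_0$ be the corner for a given value of $\ell$. By Lemma~\ref{lem:cont}, $y$ is holomorphic on a disc about $a_0$. Choose $a_1$ in this disc, shortly before $a_0$ on the spiral. For complex $a$ near $a_0$, interpret the formula for $h_\ell$ by integrating along the spiral to $a_1$ and then along the segment $t=a_1+u(a-a_1)$, $0\le u\le1$. By Eq.~\eqref{eq:est2}, the result is holomorphic in $a$ and bounded uniformly in $a$ and $v$. So it is a holomorphic function of $a$ with values in $C_b[0,\infty)$. Then $w_\ell=y(a)-h_\ell(0)$, $f_\ell^*$ and $S$ also extend holomorphically in $a$.

(c) We have $|f(0)|\le\delta/2$. If $|f|$ never equals $\delta$, then $f$ exists on $[0,\infty)$ and $\|f\|\le\delta$. The last term of Eq.~\eqref{eq:half} is then bounded, so $w_\ell=\alpha^{-1}\int_0^\infty e^{-t}f(t)^2dt$. Substituting this value gives $f=h_\ell+T(f^2)$. Hence $f=f_\ell^*$ and $S(\ell,c)=0$.
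\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logistic}]
By Proposition~\ref{pp:S}(a), the zeros of $S(\ell_0,c)$ have no accumulation point in $|c|<r$. So it suffices to derive a contradiction from the assumptions that $S(\ell_0,c)\ne0$ and that $Q[y]=0$ for a nonzero $Q\in\CC[Z_0,\dots,Z_m]$.

By Proposition~\ref{pp:S}(b), there are $\ell_k\to\infty$ with $S(\ell_k,c)\ne0$. Let $f_k$ be the corresponding solution of Eq.~\eqref{eq:half}. By Proposition~\ref{pp:S}(c), there is a first point $v_k$ with $|f_k(v_k)|=\delta$. On $[0,v_k]$ we have
$$|f_k(v)|\le\|h_{\ell_k}\|+e^v|w_{\ell_k}|+\delta\,(R*|f_k|)(v).$$
So Eq.~\eqref{eq:small} and the Gronwall inequality give $v_k\to\infty$.

By Lemma~\ref{lem:cont}, the translates $g_k(v)=f_k(v_k+v)$ satisfy $Q[g_k]=0$, and they are holomorphic and uniformly bounded within a fixed distance of $[1-v_k,0]$. By Montel's theorem, a subsequence converges locally uniformly near $(-\infty,0]$ to a function $g$. Then $Q[g]=0$, $|g(0)|=\delta$ and $|g|\le\delta$ on $(-\infty,0]$.

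On $C_b(-\infty,0]$, the operator
$$(T_-g)(v)=-\int_{-\infty}^v\rho(v-t)g(t)\,dt+\frac1\alpha\int_v^0e^{v-t}g(t)\,dt$$
has norm at most $\tau$. If $g_k$ is set equal to zero on $(-\infty,-v_k)$, then Eq.~\eqref{eq:half} says that $g_k(v)-h_{\ell_k}(v_k+v)-T_-(g_k^2)(v)$ is a constant multiple of $e^v$ on $[-v_k,0]$. By Eq.~\eqref{eq:small} and dominated convergence, $g-T_-(g^2)$ is a constant multiple of $e^v$. Equivalently,
\begin{equation}\label{eq:ancient}
g(v)=g(0)e^v+T_-(g^2)(v)-e^v\,T_-(g^2)(0),\qquad v\le0.
\end{equation}
Since $8\tau\delta<1$, a solution of Eq.~\eqref{eq:ancient} of norm at most $2\delta$ is determined by its value at $0$.

By Eq.~\eqref{eq:laplace}, for $n\ge2$ we have
$$T_-(e^{nv})=-\Lambda(n)e^{nv}+\frac{e^v}{\alpha(n-1)}.$$
Choose $\xi$ with $U(\xi)=g(0)$ and $\sum|u_n\xi^n|\le2\delta$. By Eq.~\eqref{eq:Ulog}, the function $U(\xi e^v)$ solves Eq.~\eqref{eq:ancient}, and so it equals $g$. As $\xi\ne0$ and $Q[g]=0$, the series $U$ is differentially algebraic. This is the desired contradiction.
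\end{proof}

\begin{remark}
The theorem leaves open whether any $c\in(0,1)$ is exceptional. We also do not know whether every irrational $\alpha$ is of infinite type. For the countably many $\alpha$ that might not be, we have only the conclusion of Theorem~\ref{thm:abel}.
\end{remark}

\subsection{Examples}
We begin with regular kernels.

\begin{exam}\label{ex:regular}
Let $F(y)=y-y^2$ and $c\ne0,1$. The kernel $e^{t-x}$ of the classical Reynolds operator has rank one, and Eq.~\eqref{eq:main} becomes $y'+y-c=\lambda F(y)$. The kernel $(1+xt)^n$ has rank $n+1$. By Theorem~\ref{thm:rank}, for all but countably many $\lambda$ the least order of an equation for $y_{c,\lambda}$ over $\CC(x)$ is exactly $n+1$. The kernel $e^{xt}$ has infinite rank, so the solution of
$$y(x)=\frac12+\lambda\int_0^xe^{xt}y(t)(1-y(t))\,dt$$
is differentially transcendental for all but countably many $\lambda$.
\end{exam}

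The next example shows that the exceptional set in Theorem~\ref{thm:abel} can contain more than the zeros of $F$.

\begin{exam}\label{ex:cos}
Since $\cos(\arctan\sqrt t)=(1+t)^{-1/2}$, the elementary function $y=\arctan\sqrt x$ satisfies
$$y(x)=\frac12\int_0^x\frac{\cos y(t)}{\sqrt{x-t}}\,dt.$$
If a constant $c$ is added to the right-hand side, the solution is differentially transcendental for all but countably many $c$.
\end{exam}

Finally we return to the question of closed forms.

\begin{exam}
Consider the fractional Riccati equation $\psi=I^\alpha(a_0+a_1\psi+a_2\psi^2)$, where the quadratic has two distinct zeros $e_0,e_1$. The function $(\psi-e_0)/(e_1-e_0)$ solves a fractional logistic equation, with an initial value $c$ such that
$$c(1-c)=\frac{a_0a_2}{4a_0a_2-a_1^2}.$$
In the rough Heston model~\cite{ER} one has $a_0=-(u^2+iu)/2$, $a_1=i\beta u-\kappa$ and $a_2>0$, where $u$ is the Fourier variable, $\beta$ is real and $\kappa>0$. Then $c(1-c)$ is a nonconstant rational function of $u$ that vanishes at $u=0$. By Theorem~\ref{thm:abel}, $\psi$ is a differentially transcendental function of time for all but countably many $u$. If $\alpha$ is rational, then by Theorem~\ref{thm:logistic} this holds for every sufficiently small $u\ne0$.

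Differentially algebraic functions are closed under algebraic operations, composition and integration. They include the elementary, hypergeometric, elliptic and Painlev\'e functions, as well as the Mittag-Leffler functions of rational index. Hence no finite formula built from these functions gives the general solution of the fractional logistic or Riccati equation, for any order $\alpha\in(0,1)$.
\end{exam}

\end{document}
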